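\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newcommand{\BC}{\mathbb{C}}\newcommand{\BG}{\mathbb{G}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fg}{\mathfrak{g}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}\newcommand{\fm}{\mathfrak{m}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fr}{\mathfrak{r}}\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}\newcommand{\fu}{\mathfrak{u}}\newcommand{\fz}{\mathfrak{z}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\GSp}{\mathrm{GSp}}\newcommand{\RU}{\mathrm{U}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vol}{\mathrm{vol}}\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}}
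\newcommand{\pair}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Stability of Rankin--Selberg $\gamma$-factors of Whittaker Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a general stability theorem for the $\gamma$-factors of $p$-adic Rankin--Selberg integrals which unfold to the Whittaker model. After a twist by a character whose conductor exceeds twice the level of the representation by a fixed constant, the $\gamma$-factor depends only on the central character. We assume that the unfolding is homogeneous, and that its boundary orbits satisfy a weak form of the condition by which local functional equations are usually proved. The cases covered include the spin $\gamma$-factors of $\GSp_6$, $\GSp_8$ and $\GSp_{10}$, the $\gamma$-factors of $G_2\times\GL_2$, and the adjoint $\gamma$-factors of $\GL_3$ and $\RU(2,1)$.
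\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $F$ be a $p$-adic field. Deligne \cite{De} showed that, after a highly ramified twist, the local constant of a representation of the Weil group of $F$ depends only on its dimension and determinant. One therefore expects every $\gamma$-factor attached to a representation $\pi$ of a reductive group over $F$ to be \emph{stable}: after a highly ramified twist it should depend only on the central character of $\pi$. This property is what controls the ramified places in applications of converse theorems.

For $\gamma$-factors defined by Rankin--Selberg integrals, stability has been proved one family at a time. Jacquet and Shalika \cite{JS} treated $\GL_n\times\GL_m$, and Cogdell and Piatetski-Shapiro \cite{CPS} treated $\SO_{2n+1}$. Other integrals for classical groups are considered in \cite{Ba,Z1,Z2,JK}, and the doubling integrals in \cite{RS,Br,CFK}. For the parallel question in the Langlands--Shahidi method, see \cite{CPSS,CST,DS}. These proofs rest on an explicit formula for the factor at hand, or on a comparison with a factor already known to be stable. We know of no earlier theorem for a general class of Rankin--Selberg integrals. In particular we know of no proof for the spin integrals of $\GSp_8$ and $\GSp_{10}$, whose $L$-functions are not on the Langlands--Shahidi list.

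Here we treat all integrals of \emph{Whittaker type} together. Such an integral is an equivariant functional $Z$, for a subgroup $H$ of a reductive group $G$, on a representation induced from $\sigma\otimes(\chi|~|^s\circ\nu)$. The representation $\sigma$ of a quasi-split group $L$ is generic, and $\nu$ is a rational character of $L$. The functional $Z$ is built from the Whittaker functional of $\sigma$ by the usual steps of an unfolding: Fourier expansions, exchanges of roots, and integration over an open orbit. Typically $G$ is a product of two groups, one carrying the cusp form and one the Eisenstein series. The definitions are in \S1. We write $a(\chi)$ for the conductor of $\chi$, and $m(\sigma)$ for the least level of a Whittaker function of $\sigma$ which is nonzero at $1$.

\begin{thm}[Theorem \ref{main}, stability of $\gamma$-factors]\label{thmA}
Let $\gamma(s,\sigma,\chi)$ be defined by the functional equation of a dual pair of zeta integrals of Whittaker type with negligible boundary. There is a constant $C$, depending only on the integrals, such that
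$$\gamma(s,\sigma,\chi)=\gamma_0(\chi)\,\omega_\sigma(z_\chi)\,|\nu(z_\chi)|^s\qquad\text{whenever } a(\chi)\ge 2m(\sigma)+C.$$
Here $\omega_\sigma$ is the central character of $\sigma$. The number $\gamma_0(\chi)$ and the central element $z_\chi\in L$ depend neither on $\sigma$ nor on $s$.
\end{thm}

The boundary is negligible as soon as its orbits are disposed of, for generic $s$, by the standard argument with Jacquet modules (Lemma \ref{neg}). The formula, with the factor $2$ in its range, has the same shape as Deligne's. For $\GL_n\times\GL_1$ an explicit range was recently given by Shen and Wu \cite{SW}. Checking the hypotheses for some exceptional integrals, we obtain the following.

\begin{thm}[Theorem \ref{examples}]\label{thmB}
Consider one of the following local integrals:
\begin{enumerate}
\item the adjoint integrals for $\GL_3$ and $\RU(2,1)$ of \cite{Gi,Hu};
\item the integral for $G_2\times\GL_2$ of \cite{PRS};
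\item the spin integrals for $\GSp_6$, $\GSp_8$ and $\GSp_{10}$ of \cite{BG1,BG2}.
\end{enumerate}
There is a constant $C$ with the following property. If $\pi,\pi'$ are irreducible generic representations of the group in question with the same central character, and $a(\chi)\ge2\max\{m(\pi),m(\pi')\}+C$, then the local functional equations hold and $\gamma(s,\pi,\chi)=\gamma(s,\pi',\chi)$.
\end{thm}

In cases (1) and (2) one can also define $\gamma$-factors through functorial lifts, see \cite{HZ,GS}. As far as we know, these have not been identified with the Rankin--Selberg factors for all representations, and we do not identify $\gamma_0(\chi)$ with an Artin factor either. Integrals involving theta series or covering groups, and integrals which unfold to other models, lie outside our definition.

The idea of evaluating a functional equation on a Howe vector and a section of small support is Baruch's \cite{Ba}; see also \cite{Z1,Z2}. Those papers go on to study partial Bessel functions on the Bruhat cells. We use instead the fact that a Howe vector is localized at a point of the dual of the Lie algebra, a point of view found in \cite{Ho,Ro,MW} and developed in \cite{NV}. Each step of an unfolding is a Fourier transform, as in \cite[\S9.5]{SV}, and on a localized vector it reduces to an average over a small neighbourhood of one group element. We move a Howe vector up through one unfolding and down through the other. It comes back translated by an element which centralizes a regular nilpotent element, up to the maximal unipotent subgroup. That centralizer is the product of the center and a unipotent group, and this is why only the central character survives.

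\section*{Notations}
Let $F$ be a finite extension of $\mathbb{Q}_p$, with prime element $\varpi$ and residue field of order $q$. Fix an unramified additive character $\psi$. For a quasi-character $\chi$ of $F^\times$ put $\chi_s=\chi|~|^s$. Groups are algebraic groups over $F$, and their elements are $F$-points. Gothic letters denote Lie algebras, and the coadjoint action is written $g\tau$.

A \emph{pair} $(R,\theta)$ is a subgroup $R$ with a homomorphism $\theta:R\to\BG_a$. The differential of $\theta$ is also called $\theta$. The set of linear forms on the ambient Lie algebra which restrict to $\theta$ on $\fr$ is denoted by $\theta+\fr^\perp$.

Let $G$ be connected and reductive, with opposite parabolic subgroups $P=MN$ and $\bar P=M\bar N$. Write $\pr$ for the projection of either onto $M$. Let $M_0$ be a connected semisimple normal subgroup of $M$ such that $L=M/M_0$ is quasi-split. (A degenerate Eisenstein series has $M_0\ne1$.) Let $TU$ and $T\bar U$ be opposite Borel subgroups of $L$, and let $Z_L$ be the center. Fix a nondegenerate homomorphism $\theta:U\to\BG_a$, and extend its differential by zero on $\ft+\bar\fu$. Fix a nontrivial character $\nu:L\to\BG_m$ with $\pair{\nu,\alpha^\vee}>0$ for all roots $\alpha$ in $N$. Extending forms by zero on $\fn+\bar\fn$, we have
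$$\theta,\nu\in\fl^*\subset\fm^*\subset\fg^*.$$
An invariant bilinear form lets us speak of nilpotent and semisimple elements of these spaces.

Choose a lattice $\Lambda\subset\fg$ so small that $G[j]=\exp(\varpi^j\Lambda)$ is a group for $j\ge0$, and that
\begin{equation}\label{CH}
\log(\exp X\exp Y)\equiv X+Y,\qquad \Ad(\exp X)Y\equiv Y \pmod{\varpi^{i+j}\Lambda}
\end{equation}
for $X\in\varpi^i\Lambda$ and $Y\in\varpi^j\Lambda$. For $R\subset G$ put $R[j]=R\cap G[j]$. Define $L[j]$ by means of such a lattice in $\fl$.

The letter $\sigma$ denotes an irreducible smooth representation of $L$ with a nonzero Whittaker functional $\lambda\in\Hom_U(\sigma,\psi\circ\theta)$. Put $W_v(g)=\lambda(\sigma(g)v)$. Let $m(\sigma)$ be the least $m\ge0$ for which some $L[m]$-fixed vector $v$ has $\lambda(v)=1$. Define representations of $M$ by
$$\sigma_s=\sigma\otimes(\chi_s\circ\nu)\,\delta_P^{1/2},\qquad \bar\sigma_s=\sigma\otimes(\chi_s\circ\nu)\,\delta_{\bar P}^{1/2}.$$
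Let $I_s$ be the space of smooth functions on $G$ with $f(pg)=\sigma_s(p)f(g)$ for $p\in P$. Define $\bar I_s$ in the same way from $\bar P$ and $\bar\sigma_s$. The intertwining operator $J:I_s\to\bar I_s$ is given by $Jf(g)=\int_{\bar N}f(\bar ng)\,d\bar n$ for $\Re(s)\gg0$, and it is rational in $q^{-s}$. The action of an element $g$, or of a compactly supported measure $\mu$, on a vector or section $\phi$ is written $g\phi$ or $\mu\phi$.

\section{Local zeta integrals of Whittaker type}
\subsection{Unfoldings}
Let $(R,\theta_R)$ be a pair in $M$. Let $(A,\eta)$ be a pair in $M$ such that $A$ is unipotent and normalized by $R$, $[\fa,\fa]\subset\fr$, and $\eta=\theta_R$ on $A\cap R$. Then $R$ acts on the affine space
$$\Omega=\{\eta'\in\fa^*:\ \eta'=\theta_R\text{ on }\fa\cap\fr\}.$$
Each $\eta'\in\Omega$ vanishes on $[\fa,\fa]$, so it is a homomorphism $A\to\BG_a$. If $S'$ is its stabilizer in $R$, then $\theta_R$ and $\eta'$ combine to a homomorphism on $S'A$. We call the result the \emph{pair attached to $\eta'$}. We say that $(A,\eta)$ is a \emph{Fourier expansion} of $(R,\theta_R)$ if the orbit of $\eta$ is open in $\Omega$. An exchange of roots, as in \cite{GRS}, is the case where a unipotent subgroup of $R$ acts simply transitively on $\Omega$.

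Let $(H,\xi)$ be a pair in $G$. An \emph{unfolding} of $(H,\xi)$ along $P$ consists of pairs $(R_i,\theta_i)$, $0\le i\le k$, and $(A_i,\eta_i)$, $1\le i\le k$, in $M$, together with a cocharacter $d:\BG_m\to M$, subject to three conditions.
\begin{enumerate}
\item[(U1)] $PH$ is open in $G$ and $\xi$ is trivial on $H\cap M_0N$. We have $R_k=M_0\,\pr(P\cap H)$, and $\theta_k$ is induced by $\xi$.
\item[(U2)] $(A_i,\eta_i)$ is a Fourier expansion of $(R_i,\theta_i)$, and $(R_{i-1},\theta_{i-1})$ is the pair attached to $\eta_i$. The group $R_0$ is the inverse image of $Z_0U$ for some $Z_0\subset Z_L\cap\ker\nu$, and $\theta_0=\theta$.
\item[(U3)] (Homogeneity.) The image of $d$ in $L$ lies in $T$. Conjugation by $d(b)$ preserves $H$, $R_i$ and $A_i$, and multiplies $\xi$ and all $\theta_i$ by $b^e$, for a fixed integer $e\ge1$.
\end{enumerate}
We write $\Omega_i$ for the affine space of the $i$-th step and $S_i\subset R_i$ for the stabilizer of $\eta_i$. Thus $R_{i-1}=S_iA_i$.

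\subsection{The local zeta integral}
Put $\Theta=(\psi\circ\xi)\omega$ and $\Theta_i=(\psi\circ\theta_i)\omega_i$. Here $\omega$ and $\omega_i$ are fixed quasi-characters of $H$ and $R_i$, trivial on unipotent elements and invariant under conjugation by $d$. They absorb the modulus characters, and are required to make the integrands below densities on the indicated quotients. We call $\sigma$ \emph{compatible} if $\lambda\in\Hom_{R_0}(\sigma_s,\Theta_0)$. This is a condition on $\omega_\sigma|_{Z_0}$ alone. For compatible $\sigma$, set $\ell_0=\lambda$ and
\begin{align}
\ell_i(v)&=\int_{S_i\backslash R_i}\ell_{i-1}(\sigma_s(r)v)\,\Theta_i(r)^{-1}dr,\qquad 1\le i\le k,\label{li}\\
Z(f)&=\int_{(P\cap H)\backslash H}\ell_k(f(h))\,\Theta(h)^{-1}dh,\qquad f\in I_s.\label{Z}
\end{align}
If each of these integrals converges absolutely in some half plane, which may depend on $\sigma$ and $\chi$, we call $Z\in\Hom_H(I_s,\Theta)$ a \emph{zeta integral of Whittaker type}.

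Let $w\in G$, and let $(\bar H,\bar\xi,\bar\omega)$ be the transport of $(H,\xi,\omega)$ to $\bar H=w^{-1}Hw$. Let $\bar Z$ be a zeta integral on $\bar I_s$, given by an unfolding of $(\bar H,\bar\xi)$ along $\bar P$; we put bars on its data. We call $(Z,\bar Z)$ a \emph{dual pair} if $\bar e=e$ and $\bar d(b)\in\bar H\,w^{-1}d(b)w$ for all $b$. From now on $\sigma$ is compatible with both integrals. The $\gamma$-factor is defined by the local functional equation
\begin{equation}\label{FE}
\bar Z(w^{-1}Jf)=\gamma(s,\sigma,\chi)\,Z(f),\qquad f\in I_s,
\end{equation}
whenever the two sides continue meromorphically and are proportional.

\medskip
\noindent\textbf{Remark:} In the most common situation $w^{-1}Pw=\bar P$, the element $w$ normalizes $M$ and $M_0$, and the induced automorphism of $L$ preserves $T,U,\theta$ and inverts $\nu$. Conjugating an unfolding along $P$ by $w^{-1}$ then produces a dual pair. The left side of (\ref{FE}) becomes the original integral, at $(-s,\chi^{-1})$, of the section $g\mapsto\int_Nf(w^{-1}ng)\,dn$.

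\subsection{Negligible orbits}
The terms discarded in an unfolding correspond to the following \emph{boundary pairs} $(R',\theta')$ in $P$:
\begin{itemize}
\item the group $P\cap gHg^{-1}$ with the transport of $\xi$, for $g\notin P(F)H(F)$;
\item the pair attached to $\eta'$, for $\eta'\in\Omega_i$ outside the $R_i(F)$-orbit of $\eta_i$.
\end{itemize}
A boundary pair is \emph{negligible} if no form $\kappa\nu+y\in\fl^*$, with $\kappa\in F^\times$ and $y$ nilpotent, restricts to $\theta'$ on $\fr'$. If all boundary pairs are negligible, we say that the integral has \emph{negligible boundary}.

For a cocharacter $\zeta$ of $L$, let $U(\zeta)$ be the unipotent subgroup whose Lie algebra is the sum of the positive weight spaces of $\zeta$. There are two standard reasons for discarding a boundary pair.
\begin{enumerate}
\item[(a)] $\theta'$ is nontrivial on the kernel of $R'\to L$.
\item[(b)] $\theta'$ factors through the image $R'_L$ of $R'$ in $L$, and $R'_L$ has a cocharacter $\zeta$ with $\pair{\nu,\zeta}\ne0$ and $U(\zeta)\subset R'_L\cap\ker\theta'$.
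\end{enumerate}

\begin{lem}\label{neg}
\begin{enumerate}
\item A boundary pair of type {\rm(a)} or {\rm(b)} is negligible.
\item Suppose that there are finitely many boundary orbits, all of type {\rm(a)} or {\rm(b)}, and that $R_k(F)=M_0(F)\,\pr((P\cap H)(F))$. Then for given $\sigma$ and $\chi$ we have $\dim\Hom_H(I_s,\Theta)\le1$ outside a finite set of values of $q^{-s}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Type (a) is clear. In type (b), suppose that $\kappa\nu+y$ restricts to $\theta'$. Then $y$ vanishes on the Lie algebra of $U(\zeta)$, so it corresponds to a nilpotent element of the parabolic subalgebra defined by $\zeta$. Such an element is orthogonal to the center of the Levi factor, so $\pair{y,\zeta}=0$. Since $\theta'$ is trivial on tori, we get $\kappa\pair{\nu,\zeta}=0$, a contradiction.

(2) We use the theory of $l$-sheaves of \cite{BZ}. The space $I_s$ consists of the sections of an $H$-equivariant sheaf on $P\backslash G$. The $(A_i\cap R_i,\psi\circ\theta_i)$-coinvariants of $\sigma_s$ are the compactly supported sections of an $R_i$-equivariant sheaf on $\Omega_i$, whose stalk at $\eta'$ is the space of $(A_i,\psi\circ\eta')$-coinvariants. In both cases a boundary orbit contributes a space $\Hom_{R'}(\sigma_s,(\psi\circ\theta')\omega')$, where $\omega'$ is independent of $s$ and trivial on unipotent elements.

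This space is zero in type (a). In type (b) its elements factor through the Jacquet module $\sigma_{U(\zeta)}$, on which $\zeta(\varpi)$ has finitely many eigenvalues. As $\pair{\nu,\zeta}\ne0$, the space is zero for all but finitely many $q^{-s}$. For the remaining $s$, restriction to the open orbits gives injections
$$\Hom_H(I_s,\Theta)\hookrightarrow\Hom_{R_k}(\sigma_s,\Theta_k)\hookrightarrow\cdots\hookrightarrow\Hom_{R_0}(\sigma_s,\Theta_0).$$
The last space is $\BC\lambda$, by the uniqueness of Whittaker functionals.
\end{proof}

\section{Howe vectors}
The results of this section use only that $\pair{\nu,\alpha^\vee}\ne0$ for the roots $\alpha$ outside $M$. They therefore apply to both members of a dual pair.

\subsection{Localized vectors}
Let $\chi$ be highly ramified. Choose $c\in F^\times$ such that $\chi(\exp x)=\psi(cx)$ for all $x$ in a fixed small ideal of $F$. Write
$$c=\kappa t,\qquad t=b^e,$$
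with $\kappa$ in a fixed finite set of representatives of $F^\times/F^{\times e}$. Put
$$n=\lceil a(\chi)/2\rceil,\qquad \tau_0=\kappa\nu+\theta\in\fl^*,$$
and abbreviate $d(b)$, $\bar d(b)$ to $d$, $\bar d$. Then $\tau_0\in\theta_0+\fr_0^\perp$ and $|t|=q^{2n+O(1)}$.

Here and below, $O(1)$ is bounded in terms of the dual pair alone. All group elements and linear forms at which we localize will depend only on $\kappa$. They lie in finite sets, so conjugation by such an element changes levels by $O(1)$. We assume throughout that $n-m(\sigma)$ exceeds a sufficiently large constant of this kind. We fix an $L[m(\sigma)]$-fixed vector $v$ with $\lambda(v)=1$.

A vector $\phi$ in a smooth representation of $G$ is \emph{localized at} $\tau\in\fg^*$ if
$$\exp(Y)\phi=\psi(t\tau(Y))\,\phi\qquad\text{for all }Y\in\varpi^{n+O(1)}\Lambda.$$
A \emph{universal measure at $g$} is a complex measure supported in $G[n-O(1)]g$ which may depend on $\chi$, but not on $\sigma$, $v$ or $s$. We use the same terms for $M$. The convolution of universal measures at $g$ and $g'$ is a universal measure at $gg'$. By (\ref{CH}), the function $x\mapsto\psi(t\tau(\log x))$ is a character of $G[j]$ as soon as $j-n$ exceeds a constant.

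\begin{lem}\label{move}
If $\phi$ is localized at $\tau$ and $\mu$ is a universal measure at $g$, then $\mu\phi$ is localized at $g\tau$.
\end{lem}
\begin{proof}
The vector $g\phi$ is localized at $g\tau$, so we may assume $g=1$. Let $x\in G[n-C_1]$ and $Y\in\varpi^{n+C_2}\Lambda$. By (\ref{CH}) we have $\Ad(x^{-1})Y-Y\in\varpi^{2n+C_2-C_1}\Lambda$. Hence, for large $C_2$,
$$\exp(Y)x\phi=\psi\big(t\tau(\Ad(x^{-1})Y)\big)\,x\phi=\psi(t\tau(Y))\,x\phi.$$
Now integrate over $x$.
\end{proof}

Put $\ell_i^t(\phi)=\ell_i(d\phi)$ and $Z^t(f)=Z(df)$. By (U3), these functionals satisfy (\ref{li}) and (\ref{Z}) with $\theta_i,\xi$ replaced by $t\theta_i,t\xi$, up to positive factors depending only on $b$. In particular,
\begin{equation}\label{equiv}
\ell_{i-1}^t(a\phi)=\psi(t\eta_i(a))\,\ell^t_{i-1}(\phi),\qquad a\in A_i.
\end{equation}

\begin{lem}\label{howe}
There is a universal measure $\mu_0$ on $M$ at $1$ such that $v_0=\sigma_s(\mu_0)\sigma_s(d^{-1})v$ is localized at $\tau_0$ and satisfies $\ell_0^t(v_0)=1$.
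\end{lem}
\begin{proof}
Take $j=n+C_1$ with $C_1$ large, and let $\mu_0=\vol(M[j])^{-1}\psi(-t\tau_0(\log x))\,dx$ on $M[j]$. Then $v_0$ is localized at $\tau_0$, and $\ell_0^t(v_0)$ is the average over $x\in M[j]$ of
$$\psi(-t\tau_0(\log x))\,\chi(\nu(x))\,W_v(dxd^{-1}).$$
Write the image of $x$ in $L$ as $ux'$, with $u\in U$ and $x'\in T\bar U$ both in $L[j-O(1)]$. By (\ref{CH}), $\theta(u)\equiv\theta(\log x)$ modulo $\varpi^{2j-O(1)}$. Every simple root takes the value $t$ on $d$, so $d$ contracts $\bar U$, and $dx'd^{-1}$ fixes $v$. Thus $W_v(dxd^{-1})=\psi(t\theta(\log x))$. Also $\chi(\nu(x))=\psi(t\kappa\nu(\log x))$. The function being averaged is therefore equal to $1$.
\end{proof}
The vector $dv_0$ is a Howe vector in the sense of \cite{Ba}.

\subsection{Localized vectors and Fourier expansions}
The next lemma passes through one step of an unfolding, in either direction.

\begin{lem}\label{step}
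Let $1\le i\le k$, and let $\phi\in\sigma_s$ be localized at $\tau\in\fl^*$.
\begin{enumerate}
\item Suppose $\tau\in\theta_{i-1}+\fr_{i-1}^\perp$. There is an $a\in A_i$, depending only on $\tau$, with $a\tau\in\theta_i+\fr_i^\perp$. There is also a universal measure $\mu$ at $a$ with $\ell_i^t(\mu\phi)=\ell_{i-1}^t(\phi)$.
\item Suppose $(r_0\tau)|_{\fa_i}=\eta_i$ with $r_0\in R_i$. There is a universal measure $\mu$ at $r_0$ with $\ell_i^t(\phi)=\ell_{i-1}^t(\mu\phi)$.
\end{enumerate}
\end{lem}
\begin{proof}
We omit the index $i$ from $R,S,A,\eta,\Omega$. The orbit map identifies $S\backslash R$ with an open submanifold of $\Omega$. Hence, for $r\in R$ and large $j$,
\begin{equation}\label{orbit}
\|r^{-1}\eta-\eta\|\le q^{-j}\quad\Longrightarrow\quad r\in S\cdot R[j-O(1)].
\end{equation}

(1) Since $\tau|_\fa=\eta$ vanishes on $[\fa,\fa]$, we have
$$(\exp(X)\tau)(Y)=\tau(Y)-\eta([X,Y]),\qquad X\in\fa,\ Y\in\fr.$$
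The right kernel of the pairing $\eta([X,Y])$ on $\fa\times\fr$ is $\fs$, and $\tau-\theta_i$ vanishes on $\fs$. So there is an $a=\exp X$ with $a\tau\in\theta_i+\fr^\perp$. By (\ref{equiv}) we may replace $\phi,\tau$ by $a\phi,a\tau$, and assume $a=1$.

Let $\phi'$ be the average of $\psi(-t\eta(X))\exp(X)\phi$ over $X\in\fa\cap\varpi^{n-C_1}\Lambda$. By (\ref{equiv}),
$$\ell_{i-1}^t(r\phi')=\mathbf 1_{\mathcal O}(r)\,\ell^t_{i-1}(r\phi),\qquad r\in R,$$
where $\mathcal O$ is the set of $r$ for which $\psi\circ t(r^{-1}\eta-\eta)$ is trivial on $\fa\cap\varpi^{n-C_1}\Lambda$. This set is open and contains $S$. By (\ref{orbit}) it lies in $S\cdot R[n+C_1-O(1)]$.

Choose $C_1$ large. Then each $r\in R[n+C_1-O(1)]$ has $\omega_i(r)=1$, and it acts on $\phi$ by $\psi(t\tau(\log r))=\psi(t\theta_i(r))$. So the integrand of $\ell_i^t(\phi')$ equals $\mathbf 1_{\mathcal O}(r)\ell_{i-1}^t(\phi)$ at such $r$. It follows that $\ell_i^t(\phi')$ is $\ell_{i-1}^t(\phi)$ times a positive volume, which does not depend on $\sigma$, $\phi$ or $s$. Divide by this volume.

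(2) Replacing $\phi$ by $r_0\phi$ multiplies $\ell_i^t(\phi)$ by $\psi(t\theta_i(r_0))\omega_i(r_0)$, so we may assume $r_0=1$. For $X\in\fa\cap\varpi^{n+O(1)}\Lambda$, computing $\ell^t_{i-1}(r\exp(X)\phi)$ in two ways gives
$$\psi(t\eta(X))\,\ell^t_{i-1}(r\phi)=\psi\big(t(r^{-1}\eta)(X)\big)\,\ell_{i-1}^t(r\phi).$$
Thus $\ell^t_{i-1}(r\phi)\ne0$ forces $\|r^{-1}\eta-\eta\|\le q^{-n+O(1)}$. By (\ref{orbit}), the integrand of $\ell^t_i(\phi)$ is supported in $S\cdot R[j]$ for some $j=n-O(1)$. We take for $\mu$ the appropriate positive multiple of $\psi(-t\theta_i(r))\,dr$ on $R[j]$.
\end{proof}

\subsection{Localized sections}
\begin{lem}\label{support}
A section $\Phi\in\bar I_s$ which is localized at $\tau_0$ is supported in $\bar P\,G[n-O(1)]$.
\end{lem}
\begin{proof}
Let $\fz$ be the center of $\fm$. Let $g$ run over a fixed compact set which maps onto $\bar P\backslash G$. Take $Y\in(\fz+\bar\fn)\cap\varpi^{n+O(1)}\Lambda$. As $\omega_\sigma$ is trivial on $Z_L\cap L[m(\sigma)]$, we have
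$$\psi(t\kappa\nu(Y))\,\Phi(g)=\Phi(\exp(Y)g)=\psi\big(t(g\tau_0)(Y)\big)\,\Phi(g).$$
So $\Phi(g)\ne0$ implies that $D(g)=(g\tau_0-\kappa\nu)|_{\fz+\bar\fn}$ has norm at most $q^{-n+O(1)}$.

We claim that $D(g)=0$ only if $g\in\bar P$. Work over an algebraic closure and identify $\fg^*$ with $\fg$. If $D(g)=0$, then $g\tau_0\in\bar\fp$. Its semisimple part $\kappa\,g\nu$ is $\bar P$-conjugate to $\kappa\nu'$, where $\nu'$ is a Weyl conjugate of $\nu$ which agrees with $\nu$ on $\fz$. Hence $\nu'-\nu$ is a rational combination of roots of $M$. It is therefore orthogonal to $\nu$ for a Weyl-invariant Euclidean structure on the character lattice. Since $\nu$ and $\nu'$ have the same length, $\nu'=\nu$. The centralizer of $\nu$ is $M$, so $g\in\bar P$.

By compactness, the support of $\Phi$ lies in any prescribed neighbourhood of the base point of $\bar P\backslash G$ once $n$ is large. Use coordinates $g=\exp X$, $X\in\fn$, in such a neighbourhood. The map $X\mapsto D(\exp X)|_{\bar\fn}$ has invertible derivative at $0$, because $\mathrm{ad}\,\tau_0$ is invertible on $\fn$. So $\|X\|\le q^{-n+O(1)}$ on the support of $\Phi$.
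\end{proof}

\section{Stability of the $\gamma$-factors}
We keep the notation of \S2.

\subsection{A test section}
\begin{prop}\label{test}
There are $g_1\in P$ with $\tau=g_1\tau_0\in\xi+\fh^\perp$, a universal measure $\mu_1$ on $M$ at $m_1=\pr(g_1)$, and an integer $j=n+O(1)$, with the following property. The formula
\begin{equation}\label{f}
f(px)=\psi(t\tau(\log x))\,\sigma_s(p)\sigma_s(\mu_1)\sigma_s(d^{-1})v,\qquad p\in P,\ x\in G[j],
\end{equation}
defines a section $f\in I_s$ supported in $P\,G[j]$. It is localized at $\tau$, and $Z^t(f)=1$.
\end{prop}
\begin{proof}
Start from Lemma \ref{howe}, and apply Lemmas \ref{step}(1) and \ref{move} for $i=1,\dots,k$. We obtain $m_1\in M$ and a universal measure $\mu_1$ at $m_1$. The vector $v_k=\sigma_s(\mu_1)\sigma_s(d^{-1})v$ is localized at $\tau_k=m_1\tau_0\in\theta_k+\fr_k^\perp$, and $\ell_k^t(v_k)=1$.

The forms $\tau_k$ and $\xi$ agree on $\fp\cap\fh$. So there is a $\tau\in\fg^*$ equal to $\tau_k$ on $\fp$ and to $\xi$ on $\fh$. Since $\mathrm{ad}\,\tau_k$ is invertible on $\fn$, we have $N\tau_k=\tau_k+\fp^\perp$. Thus $\tau=g_1\tau_0$ with $g_1\in Nm_1$.

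Take $j=n+C_1$ with $C_1$ large. Every $p\in P[j-O(1)]$ acts on $v_k$ by $\psi(t\tau(\log p))$. Hence (\ref{f}) is well defined, and $f$ is localized at $\tau$. By (U1), the quotient $(P\cap H)\backslash H$ is an open submanifold of $P\backslash G$. Therefore
$$H\cap P\,G[j]\subset(P\cap H)\,H[j-O(1)].$$
If $h=px\in H[j-O(1)]$ with $p\in P$ and $x\in G[j]$, then $p\in P[j-O(1)]$, and
$$f(h)=\psi\big(t\tau(\log p)+t\tau(\log x)\big)v_k=\psi(t\tau(\log h))v_k=\psi(t\xi(h))v_k.$$
So $Z^t(f)$ is a positive volume independent of $\sigma$ and $s$. Divide $\mu_1$ by it.
\end{proof}

\subsection{Descent through the dual unfolding}
The boundary enters the proof of stability only through the following lemma.

\begin{lem}\label{descent}
Suppose that $\bar Z$ has negligible boundary, and put $\bar\tau=w^{-1}\tau$. There are $h\in\bar H$, $r_i\in\bar R_i$ and $m_2\in M$, depending only on $\kappa$, such that:
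\begin{enumerate}
\item $g_1^{-1}w\in\bar Ph$;
\item the forms $y_k=(h\bar\tau)|_\fm$ and $y_{i-1}=r_iy_i$ lie in $\fl^*$, and $y_i\in\bar\theta_i+\bar\fr_i^\perp$ for all $i$;
\item $r_1\cdots r_k\,hw^{-1}\in\bar Nm_2g_1^{-1}$, and the image of $m_2$ in $L$ lies in $UZ_L\bar U$.
\end{enumerate}
Here $k$ is the length of the dual unfolding.
\end{lem}
\begin{proof}
Put $g_2=g_1^{-1}w$. We have $\bar\tau\in\bar\xi+\bar\fh^\perp$ and $g_2\bar\tau=\tau_0$. So $\tau_0$ restricts to the transport of $\bar\xi$ on the Lie algebra of $\bar P\cap g_2\bar Hg_2^{-1}$. As $\tau_0-\kappa\nu$ is nilpotent, this cannot be a boundary pair. Thus $g_2=ph$ with $p\in\bar P(F)$ and $h\in\bar H(F)$. The form $y_k=\pr(p)^{-1}\tau_0$ lies in $\bar\theta_k+\bar\fr_k^\perp$.

Suppose that $y_i\in\bar\theta_i+\bar\fr_i^\perp$ is an $M$-conjugate of $\tau_0$, with $i\ge1$. Its restriction $\eta'$ to $\bar\fa_i$ lies in $\bar\Omega_i$, and $y_i$ restricts to the homomorphism of the pair attached to $\eta'$. Again this cannot be a boundary pair. So $r_i\eta'=\bar\eta_i$ for some $r_i\in\bar R_i(F)$, and then $r_iy_i\in\bar\theta_{i-1}+\bar\fr_{i-1}^\perp$. This proves (1) and (2).

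Put $m_2=r_1\cdots r_k\,\pr(p)^{-1}$. The first assertion of (3) follows from $hw^{-1}=p^{-1}g_1^{-1}$. Since $y_0=m_2\tau_0$, the form $m_2\theta$ is a nilpotent element of $\theta+\fu^\perp\subset\fl^*$. By Kostant's theorem \cite[Theorem 1.2]{Ko}, $U$ acts simply transitively on the nilpotent elements of $\theta+\fu^\perp$. So the image of $m_2$ lies in $U$ times the centralizer of $\theta$. The form $\theta$ corresponds to a regular nilpotent element of $\bar\fu$, whose centralizer is contained in $Z_L\bar U$.
\end{proof}

\subsection{The stability theorem}
\begin{thm}\label{main}
Let $(Z,\bar Z)$ be a dual pair of zeta integrals of Whittaker type, and suppose that $\bar Z$ has negligible boundary. There is a constant $C$, and for each $\chi$ with $a(\chi)\ge C$ there are $\gamma_0(\chi)\in\BC$ and $z_\chi\in Z_L$, with the following property. If $\sigma$ is compatible and $a(\chi)\ge2m(\sigma)+C$, then there is a section $f_s\in I_s$, polynomial in $q^{\pm s}$, such that
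$$Z(f_s)=1,\qquad \bar Z(w^{-1}Jf_s)=\gamma_0(\chi)\,\omega_\sigma(z_\chi)\,|\nu(z_\chi)|^s$$
in the respective half planes of convergence. In particular, whenever $\gamma(s,\sigma,\chi)$ is defined, it is equal to $\gamma_0(\chi)\omega_\sigma(z_\chi)|\nu(z_\chi)|^s$.
\end{thm}
\begin{proof}
The condition on $a(\chi)$ is the standing assumption of \S2. Let $f$ be as in Proposition \ref{test}, and put $f_s=df$. Then $Z(f_s)=1$. Since $|\nu|$ is constant on the support of $\mu_1$, the section is polynomial in $q^{\pm s}$.

We write $\sim$ for equality up to a factor independent of $\sigma$ and $s$. Put $\Phi=w^{-1}Jf$. Because $w^{-1}dw\in\bar H\bar d$, we have
$$\bar Z(w^{-1}Jf_s)\sim\bar Z^t(\Phi).$$

\emph{Reduction to the Whittaker functional.} Let $s$ lie in the half plane of convergence of $\bar Z$, away from the poles of $J$. As $J$ is an intertwining operator, $\Phi$ is localized at $\bar\tau$, and $g_1^{-1}w\Phi$ is localized at $\tau_0$. By Lemmas \ref{support} and \ref{descent}(1), $\Phi$ is supported in $\bar P\,G[n-O(1)]h$. By (U1), the integrand of $\bar Z^t(\Phi)$ is then supported in $(\bar P\cap\bar H)\,\bar H[n-O(1)]h$. Hence
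$$\bar Z^t(\Phi)=\bar\ell_k^t\big((\mu\Phi)(1)\big)$$
for a universal measure $\mu$ at $h$. The vector $(\mu\Phi)(1)\in\bar\sigma_s$ is localized at $y_k$. By Lemma \ref{descent}(2) we may apply Lemmas \ref{step}(2) and \ref{move} for $i=k,\dots,1$. This gives
\begin{equation}\label{down}
\bar Z^t(\Phi)=\int_G\lambda\big(\bar\sigma_s(\bar d)\,Jf(g)\big)\,d\mu_2(g),
\end{equation}
where $\mu_2$ is a universal measure at $r_1\cdots r_khw^{-1}$. By Lemma \ref{descent}(3), this element is $\bar n_0p_0$ with $\bar n_0\in\bar N$ and $p_0=m_2g_1^{-1}\in P$.

\emph{The intertwining integral.} The right side of (\ref{down}) is rational in $q^{-s}$, so we may compute it for $\Re(s)\gg0$. Suppose $g\in G[n-O(1)]\bar n_0p_0$ and $f(\bar ng)\ne0$. Then $\bar n\bar n_0\in P\,G[n-O(1)]$. Since $\bar N$ is an open submanifold of $P\backslash G$, it follows that $\bar n\bar n_0\in\bar N[n-O(1)]$. Thus $\int Jf\,d\mu_2=\int f\,d\mu_3$ for a universal measure $\mu_3$ at $p_0$.

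Write each $g\in P\,G[j]$ in the support of $\mu_3$ as $g=px$, with $x\in G[j]$ depending continuously on $g$. Then $\pr(p)\in M[n-O(1)]m_2m_1^{-1}$. Substituting (\ref{f}), we get
\begin{equation}\label{last}
\bar Z^t(\Phi)\sim\int_M\chi_s\big(\nu(\bar dgd^{-1})\big)\,W_v(\bar dgd^{-1})\,d\mu_4(g),
\end{equation}
where $\mu_4$ is a universal measure on $M$ at $m_2$.

\emph{The Whittaker function.} By Lemma \ref{descent}(3), the image of $m_2$ lies in $Uz_1\bar U$ for some $z_1\in Z_L$. The cell $UT\bar U$ is open. So the image of any $g$ in the support of $\mu_4$ has the form $uz_1x\bar u$, where $x\in T\cap L[n-O(1)]$, and $u\in U$, $\bar u\in\bar U$ stay in fixed compact sets.

Every simple root takes the value $t$ on both $d$ and $\bar d$. Therefore the element $z_\chi=z_1\bar dd^{-1}$ of $T$ is central in $L$, and in $L$ we have
$$\bar dgd^{-1}=(\bar du\bar d^{-1})\cdot z_\chi\cdot x\cdot(d\bar ud^{-1}).$$
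The last factor lies in $L[2n-O(1)]$, so the last two factors fix $v$. It follows that
$$W_v(\bar dgd^{-1})=\psi(t\theta(u))\,\omega_\sigma(z_\chi),\qquad |\nu(\bar dgd^{-1})|=|\nu(z_\chi)|.$$
Now (\ref{last}) reads $\bar Z^t(\Phi)\sim\omega_\sigma(z_\chi)|\nu(z_\chi)|^s$, as required.
\end{proof}

\begin{cor}\label{cor}
Suppose that both unfoldings satisfy the hypotheses of Lemma $\ref{neg}(2)$. Then, for a suitable $C$ and $a(\chi)\ge2m(\sigma)+C$, both integrals are rational in $q^{-s}$, the functional equation $(\ref{FE})$ holds, and $\gamma(s,\sigma,\chi)=\gamma_0(\chi)\omega_\sigma(z_\chi)|\nu(z_\chi)|^s$.
\end{cor}
\begin{proof}
The equivariance of $Z$ and the condition $Z(f_s)=1$ form a system of linear equations, polynomial in $q^{\pm s}$, for a functional on a space of countable dimension. By Lemma \ref{neg}(2) it has a unique solution for $s$ in a nonempty open set. Bernstein's continuation principle (see \cite{Ban}) says that the solution is then rational in $q^{-s}$. The same holds for $\bar Z$, by Proposition \ref{test} applied to the dual unfolding. Now (\ref{FE}) follows from Lemma \ref{neg}(2), and the formula from Lemma \ref{neg}(1) and Theorem \ref{main}.
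\end{proof}

\section{Some exceptional integrals}
In each example $G=G'\times G''$ and $P=G'\times P''$, where $P''$ is a self-associate maximal parabolic subgroup of $G''$. The group $H$ is a subgroup of $G'$ with a homomorphism to $G''$, embedded as the graph. Thus $P\cap H$ injects into $L$, and the condition on $R_k(F)$ in Lemma \ref{neg}(2) holds. We take $\omega=1$, which determines the $\omega_i$. The dual integral is obtained as in the Remark of \S1.2, with $w\in G''$. The cocharacter $d$ takes the value $b$ on each simple root of $G'$, so $e=1$. We describe each $R_i$ through its image in $L$.

\subsection{The adjoint integrals for $\GL_3$ and $\RU(2,1)$}
Let $G'$ be $\GL_3$ or the quasi-split $\RU(2,1)$, and let $H$ be its derived group, embedded in $G''=G_2$. Let $P''$ be a Heisenberg parabolic subgroup, $M_0=\SL_2$, and $\nu$ the determinant on its Levi factor $\GL_2$. Then $L=G'\times\BG_m$, and we take $\sigma=\pi\otimes1$ and $\xi=0$.

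We use the following facts from \cite{Gi,Hu}, in the form recalled in \cite[\S2]{HZ}. There are two $H$-orbits on $P''\backslash G_2$. The closed orbit has a Borel subgroup of $H$ as stabilizer. The open orbit has stabilizer $T_0N_2$, where $T_0$ is the image of $\zeta(b)=\mathrm{diag}(b,1,b^{-1})$ and $N_2=\ker\theta\subset U$. The value of $\nu$ on $\zeta(b)$ is $b^2$ for the closed orbit and $b$ for the open one. The local integral is $\int_{N_2\backslash H}W(h)f(h)\,dh$, and it converges absolutely for $\Re(s)\gg0$.

This integral is (\ref{Z}) for $k=1$, $(A_1,\eta_1)=(U,\theta)$ and $d=\zeta$. Indeed, $\Omega_1$ is a line, and $T_0$ acts simply transitively on its nonzero points. Both boundary pairs contain $T_0U$ with the trivial homomorphism, so they are of type (b).

\subsection{The integral for $G_2\times\GL_2$}
Let $H=G'=G_2$, with short and long simple roots $\alpha,\beta$, act on the trace zero split octonions, and let $G''=\SO_7$. Write $e_\gamma$ for a vector of weight $\gamma$. Let $P''$ be the stabilizer of the isotropic plane $E=\pair{e_\alpha,e_{\alpha+\beta}}$, and let $M_0=\SO_3$. Then $L=G_2\times\GL(E)$, $\nu=\det_E$ and $\xi=0$. Compare \cite{PRS} and \cite[\S6]{LZ}.

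There are two $G_2$-orbits of isotropic planes. The planes on which the product vanishes form one orbit. The stabilizer of such a plane is a Heisenberg parabolic subgroup. Its unipotent radical acts trivially on the plane, and the center of its Levi factor acts by nontrivial scalars. This boundary pair is of type (b).

For any other plane the product spans an isotropic line, and the plane is a complement to this line in its three-dimensional annihilator. The stabilizer of the line $\pair{e_{2\alpha+\beta}}$ is the parabolic subgroup $\GL_2\ltimes V$ whose Levi factor has roots $\pm\beta$. The group $V/[V,V]$ permutes the complements simply transitively. So these planes form one open orbit, and $R_2=\GL_2^\Delta\ltimes[V,V]$, where $\GL_2\cong\GL(E)$ is embedded diagonally in $L$.

Take $A_2=V$, with $\eta_2$ supported on $\alpha$. The group $\GL_2^\Delta$ is transitive on the nonzero points of the plane $\Omega_2$. The point $0$ is of type (b), with $\zeta$ the center of $\GL_2^\Delta$. The group $R_1$ is generated by $V$, the torus $\ker\alpha$ and the root group of $\beta$, the last two embedded diagonally.

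Take $A_1=U$, with $\theta$ trivial on this diagonal root group. The torus $\ker\alpha$ acts simply transitively on the nonzero points of the line $\Omega_1$. The point $0$ is of type (b), with $\zeta$ the fundamental coweight dual to $\beta$.

The resulting integral is
$$\int_{U_\beta[V,V]\backslash G_2}W(h)\,W_f(h)\,dh,$$
where $W_f$ is the $\GL_2$-Whittaker function of the section. To see that it converges, use the Iwasawa decomposition with coordinates $yx$, where $y$ is in the torus and $x\in V/[V,V]$. The integrand is bounded by $|\nu(y)|^{\Re(s)}\max(1,\|x\|)^{-\Re(s)}$ times a factor of polynomial growth independent of $s$. Moreover, $|\alpha(y)|$ and $|\beta(y)|$ are bounded on the support of $W$. Since $\nu=2\alpha+\beta$ on the torus, the integral converges absolutely for $\Re(s)\gg0$.

\subsection{The spin integrals}
We describe the integrals of \cite{BG1,BG2} in coordinates adapted to their unfolding. The roots of $\GSp_{10}$ are $\pm\ep_i\pm\ep_j$ and $\pm2\ep_i$, with simple roots $\alpha_i=\ep_i-\ep_{i+1}$ for $i\le4$ and $\alpha_5=2\ep_5$. For $\GSp_8$ we delete the first coordinate and all roots involving it. For $\GSp_6$ we delete the first two coordinates. Put $A_i=U(x_i)$ and $\eta_i=\theta|_{\fa_i}$, with the coweights $x_i$ of the following table.
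$$\begin{array}{c|l|l|c}
i&x_i&\text{roots of $A_i$ whose root group is not in }R_i&\dim\Omega_i\\ \hline
6&(1,0,1,0,-1)&\text{those of degree $1$ for }x_6&12\\
5&(2,1,1,0,-1)&\ep_2\pm\ep_4,\ \ \ep_1-\ep_3,\ \ \ep_1+\ep_5&2\\
4&(3,2,1,0,-1)&\ep_2-\ep_3,\ \ \ep_2+\ep_5&2\\
3&\frac12(7,5,3,1,-1)&2\ep_4,\ \ \ep_3+\ep_5&1\\
2&(4,3,2,1,0)&\ep_4+\ep_5&1\\
1&\frac12(9,7,5,3,1)&2\ep_5&1
\end{array}$$

For $G'=\GSp_{10}$, let $X$ be the isotropic subspace with weights $\ep_1,\ep_3,-\ep_5$, and let $V_4$ be the subspace with weights $\pm\ep_2,\pm\ep_4$. Let $H$ be the stabilizer of the decomposition $(X\oplus X^*)\oplus V_4$, with $\xi=0$. Take $G''=\GSp(X\oplus X^*)$, let $P''$ be the stabilizer of $X$, and put $\nu=2(\ep_1+\ep_3-\ep_5)$ and $k=6$.

For $G'=\GSp_8$, let $H$ be the stabilizer of $\eta_6$ in the parabolic subgroup with unipotent radical $A_6$, and let $\xi$ extend $\eta_6$. Take $G''=\GL_2$, acting on the weights $\pm\ep_2$, and put $\nu=2\ep_2$ and $k=5$. For $G'=\GSp_6$, define $(H,\xi)$ in the same way from $(A_4,\eta_4)$. Take $G''=\GL_2$, acting on the weights $\pm\ep_4$, and put $\nu=2\ep_4$ and $k=3$. In these two cases $P''$ is the upper triangular Borel subgroup.

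In all three cases $PH=G$, and $M_0$ is the derived group of the Levi factor of $P''$. So $L=G'\times T''$ for a split torus $T''$ of rank two, which contains the center $Z'$ of $G'$ as a direct factor. Each $R_i$ is the graph of a homomorphism to $T''$, and we identify it with its image in $G'$. We take for $\sigma$ the product of $\pi$ with the character of $T''$ which is $\omega_\pi^{-1}$ on $Z'$ and trivial on a fixed complement. Then $m(\sigma)=m(\pi)+O(1)$. In the rest of this subsection $T$ is the diagonal torus of $G'$.

\begin{lem}\label{spin}
The pairs $(A_i,\eta_i)$, $1\le i\le k$, form an unfolding with $R_0=Z'U$. It has finitely many boundary orbits, all of type {\rm(b)}.
\end{lem}
\begin{proof}
We treat $\GSp_{10}$. The other two groups enter the same computation at steps $5$ and $3$. At every step, the group $R_i$ found below lies in the parabolic subgroup of $x_i$, so it normalizes $A_i$. It also contains all root groups of $x_i$-degree at least $2$, and no simple root has such a degree. Hence $[\fa_i,\fa_i]\subset\fr_i\cap\ker\theta$. Each $\theta_i$ is the restriction of $\theta$.

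\emph{Step 6.} The space $\Omega_6$ consists of the pairings $X\times V_4\to F$. The group $\GL(X)\times\Sp(V_4)\subset R_6$ has finitely many orbits on it, and it is transitive on the pairings of rank $3$. A pairing of smaller rank has a nonzero kernel $X_0\subset X$. It is of type (b), with $\zeta$ acting by scalars on $X_0$, and trivially on $V_4$ and on a complement of $X_0$ in $X$.

The pairing $\eta_6$ has rank $3$, and its kernel in $V_4$ is the line of weight $\ep_2$. Its stabilizer in $\GL(X)\times\GSp(V_4)$ projects isomorphically onto the stabilizer of this line. Thus $R_5$ is generated by $A_6$, the torus $T_5=\ker\alpha_1\cap\ker\alpha_3\cap\ker\alpha_4$, the root group of $2\ep_2$, and diagonal one-parameter subgroups for the pairs of roots
$$(\ep_2-\ep_4,\ \ep_1-\ep_3),\qquad(\ep_2+\ep_4,\ \ep_1+\ep_5),\qquad\pm(2\ep_4,\ \ep_3+\ep_5).$$
The last two subgroups generate a group $\SL_2^\Delta$; let $N^\Delta$ be the positive one. The two roots in each pair have the same height, which gives (U3).

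\emph{Step 5.} The root groups of $\ep_3-\ep_2$ and $-\ep_5-\ep_2$ translate $\Omega_5$ simply transitively, because
$$(\ep_3-\ep_2)+(\ep_2-\ep_4)=\alpha_3,\qquad(-\ep_5-\ep_2)+(\ep_2+\ep_4)=\alpha_4.$$
We get $R_4=T_5\,\SL_2^\Delta A_5$.

\emph{Step 4.} The group $\SL_2^\Delta$ acts on $\Omega_4$ by its standard representation. The point $0$ is of type (b), with $\zeta$ the fundamental coweight dual to $\alpha_2$. We get $R_3=T_3N^\Delta A_4$, where $T_3=T_5\cap\ker\alpha_2$.

\emph{Steps 3 and 2.} We have $(-\ep_4-\ep_5)+2\ep_4=\alpha_4$ and $-2\ep_5+(\ep_4+\ep_5)=\alpha_4$. So the root groups of $-\ep_4-\ep_5$ and $-2\ep_5$ translate the lines $\Omega_3$ and $\Omega_2$ simply transitively. We get $R_2=T_3A_3$ and $R_1=T_3A_2$.

\emph{Step 1.} Here $A_1=U$, and $T_3/Z'$ acts through $\alpha_5$ simply transitively on the nonzero points of $\Omega_1$. The point $0$ is of type (b), with $\zeta$ the fundamental coweight dual to $\alpha_5$. In steps $4$ and $1$ we have $\pair{\nu,\zeta}=2$ and $1$, respectively.
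\end{proof}

\begin{lem}\label{spinconv}
The integrals $(\ref{li})$ and $(\ref{Z})$ of these unfoldings converge for $\Re(s)\gg0$.
\end{lem}
\begin{proof}
The domain of (\ref{Z}) is compact. As in the proof of Lemma \ref{step}(2), smoothness of $v$ shows that the integrand of (\ref{li}) has bounded support in $\Omega_i$. This settles steps $2$, $3$ and $5$. In steps $1$ and $4$, the function $b\mapsto\ell_{i-1}(\zeta(b)v)$ depends for small $|b|$ only on the image of $v$ in the Jacquet module $\sigma_{U(\zeta)}$. It is therefore $|b|^{s\pair{\nu,\zeta}}$ times a finite function whose exponents do not depend on $s$. Since $\pair{\nu,\zeta}>0$, these steps converge for $\Re(s)\gg0$.

It remains to consider step $6$. For $i\le5$ the roots listed in the table are positive, so $R_0\cap R_i\subset S_i$ and $R_{i-1}=(R_0\cap R_{i-1})S_i$. Hence the first five steps are the stages of an integral over $(R_0\cap R_5)\backslash R_5$. Put $D=\GL(X)\times\GSp(V_4)$ and $A^-=A_6\cap\bar U$. Formally,
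\begin{equation}\label{six}
\ell_6(v)=\int_{(R_0\cap S_6\cap D)\backslash D}\varphi(g)\,\chi_s(\nu(g))\,\omega'(g)\,dg,\qquad\varphi(g)=\int_{A^-}W_v(ag)\,da,
\end{equation}
where $W_v$ is a Whittaker function of $\pi$, and $\omega'$ is a character independent of $s$.

By the Iwasawa decomposition it is enough to consider $g=uy$, with $y\in Z'\backslash T$ and $u\in(U\cap S_6\cap D)\backslash(U\cap D)$. The map $u\mapsto u^{-1}\eta_6$ identifies the latter quotient with the three-dimensional affine space of points of $\Omega_6$ which agree with $\eta_6$ on $\fa_6\cap\fu$. In these coordinates $\varphi(uy)$ is a Fourier transform of $a\mapsto W_v(ay)$. By smoothness it vanishes unless $u$ is bounded by a fixed power of $\|y\|$. So it suffices to prove that, for any $B$ and $\Re(s)\gg0$,
$$\int_{Z'\backslash T}\int_{A^-}|W_v(ya)|\,|\nu(y)|^{\Re(s)}\|y\|^B\,da\,dy<\infty,$$
where $y$ runs over a fixed complement of $Z'$.

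Let $y_a$ be the torus component of $a$ in the Iwasawa decomposition with respect to $TU$, and substitute $y\mapsto yy_a^{-1}$. The integral over $y$ converges for $\Re(s)\gg0$, because $W_v$ has moderate growth, the $|\alpha_i(y)|$ are bounded on its support, and $\nu=2\alpha_1+2\alpha_2+4\alpha_3+4\alpha_4+\alpha_5$. The remaining integral of $|\nu(y_a)|^{-\Re(s)}\|y_a\|^B$ over $A^-$ is bounded by finitely many Gindikin--Karpelevich integrals. These converge for $\Re(s)\gg0$, since $\nu$ is positive on every coroot of $A_6$. The same estimate justifies the rearrangement (\ref{six}).
\end{proof}

Integrating in stages, and for $\GSp_{10}$ applying Fourier inversion in $u$ to (\ref{six}), we can write all three integrals in the familiar form
$$\int_{(Z'U\cap P\cap H)\backslash H}W(h)\,f(h)\,\psi(-\xi(h))\,dh.$$

\subsection{Conclusion}
Write $\gamma(s,\pi,\chi)$ for the factor $\gamma(s,\sigma,\chi)$ of one of the above integrals. In \S4.2, $\pi=\sigma$ is a representation of $G_2\times\GL_2$.

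\begin{thm}\label{examples}
For each integral of \S\S$4.1$--$4.3$ there is a constant $C$ with the following property. Let $\pi$ and $\pi'$ be irreducible generic representations with the same central character, and let $a(\chi)\ge2\max\{m(\pi),m(\pi')\}+C$. Then $(\ref{FE})$ holds for both representations, and
$$\gamma(s,\pi,\chi)=\gamma(s,\pi',\chi).$$
This common value is a monomial in $q^{-s}$.
\end{thm}
\begin{proof}
We have checked that each integral is of Whittaker type and satisfies the hypotheses of Lemma \ref{neg}(2). The dual unfolding is conjugate to the given one, so it satisfies them too. Apply Corollary \ref{cor}.
\end{proof}

\noindent\textbf{Remark:} We have not normalized $J$. In \S4.1 and \S4.3 the usual normalizing factors are Tate $\gamma$-factors which involve only $\chi$ and $\omega_\pi$, so the theorem holds verbatim for the normalized factors. In \S4.2 they involve only $\chi$ and the representation of $\GL_2$. There the normalized factor is independent of the representation of $G_2$ in the stated range.

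\end{document}
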